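\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\Grad}{\mathrm{Gr}^{\mathrm{ad}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
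\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[Prolate-spheroidal operators of minimal order]
{Prolate-spheroidal operators of minimal order \\ and the adelic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casper, Gr\"unbaum, Yakimov and Zurri\'an attached an integral operator to each point of Wilson's adelic Grassmannian and each pair of half-lines, and proved that it reflects a differential operator. At a generic point of the $k$-th Calogero--Moser stratum their bound on the order is $2k$. For finite intervals, the original setting of time-band limiting, commuting operators were known only on special subvarieties.

We solve the problem for all points of the adelic Grassmannian and all finite unions of arcs and rays. If the two contours have $p$ and $q$ finite endpoints, a nonconstant commuting operator exists if and only if $pq\le 4$. We find the optimal bound on its order in every case. It is $\lfloor\sqrt{(8k+4)/3}\rfloor$ for two half-lines and $2k+2$ for two finite intervals. The main new tool is a family of trace identities, which show that the boundary conditions imposed on a commuting operator are linearly dependent. The same tool removes the self-adjointness hypothesis from the theorem of Casper and Yakimov on Darboux transformations of the Airy and Bessel functions, for contours that are real half-lines.
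\end{abstract}
\maketitle

\section{Background}
\subsection{Commuting integral and differential operators}\label{1.1}
The recovery of a time-limited signal from a bounded range of its frequencies is governed by the integral operator with kernel $\sin c(z-\xi)/(z-\xi)$ on $[-1,1]$. Landau, Pollak and Slepian \cite{SP,LP} gained access to its eigenfunctions through the commuting differential operator
\[
\partial_z(1-z^2)\partial_z-c^2z^2 .
\]
Slepian \cite{S} and Tracy and Widom \cite{TW} found similar pairs for the Bessel and Airy kernels. In each case the operator acts on a contour $\Gamma_2$ and has a kernel
\begin{equation}\label{kernel}
K(z,\xi)=\int_{\Gamma_1}\psi(x,z)\psi^*(x,\xi)\,dx,
\end{equation}
where $\psi$ is a bispectral function and $\psi^*$ is its dual. The expectation that bispectrality should produce a commuting operator goes back to Duistermaat and Gr\"unbaum \cite{DG}. It is formulated as a conjecture in \cite{CY}.

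Two general theorems are known. Casper and Yakimov \cite{CY}, following a strategy announced in \cite{GY}, treated the \emph{self-adjoint} bispectral Darboux transformations of the exponential, Airy and Bessel functions. Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite[Theorem A]{CGYZ} treated all bispectral functions of rank one, for contours $\Gamma_1$ and $\Gamma_2$ that are \emph{half-lines}. Both proofs compare the dimension of a space of differential operators with the number of boundary conditions to be imposed on it. For two finite intervals and a general $\psi$ there are more conditions than unknowns, and it is remarked in \cite[\S2.3]{CGYZ}, without proof, that the finite interval results do not extend to all functions of rank one. We will see that they do.

\subsection{The adelic Grassmannian and its kernels}\label{1.2}
The normalized bispectral functions of rank one are the wave functions of the points $W$ of the adelic Grassmannian $\Grad$, see \cite{W93}. Wilson \cite{W98} proved that
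\[
\Grad=\bigsqcup_{k\ge0}\CM_k,
\]
where $\CM_k$ is the smooth irreducible affine variety, of dimension $2k$, of conjugacy classes of pairs of $k\times k$ matrices such that $[X,Z]+I=vw$ for a column $v$ and a row $w$. With a suitable choice of signs, the wave function of $W$ and its dual are
\begin{equation}\label{psi}
\begin{aligned}
\psi(x,z)&=e^{xz}\big(1-w(z-Z)^{-1}(x-X)^{-1}v\big),\\
\psi^*(x,z)&=e^{-xz}\big(1+w(x-X)^{-1}(z-Z)^{-1}v\big).
\end{aligned}
\end{equation}
The points $bW=(Z^T,X^T)$ and $aW=(X^T,-Z^T)$ have wave functions $\psi(z,x)$ and $\psi^*(x,-z)$. The latter is denoted $\psi_W^\dag(x,z)$ in \cite{CGYZ}. By Lemma \ref{fay} below, the integrand of \eqref{kernel} is the $x$-derivative of
\begin{equation}\label{Kx}
K_x(z,\xi):=e^{x(z-\xi)}\Big(\frac1{z-\xi}+w(z-Z)^{-1}(x-X)^{-1}(\xi-Z)^{-1}v\Big).
\end{equation}

Our results, Theorems A--D, are stated in Section \ref{results}. Section \ref{sec:algebra} describes all commuting operators in terms of the Fourier algebra, and Section \ref{sec:growth} turns this description into an explicit linear system. The theorems are proved in Section \ref{sec:proofs} and illustrated in Section \ref{sec:examples}.

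\section{Statement of Results}\label{results}
\subsection{A general theorem on commuting pairs}\label{2.1}
By a \emph{contour} we mean a nonempty finite union of disjoint smooth oriented simple arcs in $\bbc$, each of which is compact or is a closed ray tending to infinity. A pair $\Gamma_1,\Gamma_2$ is \emph{admissible} for $W$ if $\Gamma_1$ avoids $\spec X$ and $\Gamma_2$ avoids $\spec Z$. Let $\rr$ and $\bt$ be the sets of finite endpoints of $\Gamma_1$ and $\Gamma_2$, and put
\[
p:=|\rr|,\qquad q:=|\bt|.
\]
Define $K:=\sum_{r\in\rr}\pm K_r$, with the sign $+$ at terminal points and $-$ at initial points. This is the kernel \eqref{kernel}, continued meromorphically in $z$ and $\xi$. Let $C_c^\infty(\Gamma_2)$ be the space of compactly supported functions on $\Gamma_2$ that are smooth up to the endpoints, where they need not vanish. For such $f$,
\[
(\T_Wf)(z):=\int_{\Gamma_2}K(z,\xi)f(\xi)\,d\xi
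\]
is meromorphic on $\bbc\setminus\Gamma_2$.

\begin{definition}
A differential operator $R(z,\partial_z)$ with rational coefficients, regular on $\Gamma_2$, \emph{commutes} with $\T_W$ if $R\,\T_Wf=\T_WRf$ for all $f\in C_c^\infty(\Gamma_2)$. We denote by $\A$ the algebra of these operators and by $\A_\ell$ its subspace of operators of order at most $\ell$.
\end{definition}

By the identity theorem, this definition includes the following two settings.
\begin{enumerate}[(a)]
\item If the contours are compact, then $K$ is regular on the diagonal, $\T_W$ is a compact operator on $L^2(\Gamma_2)$, and commutation has its usual meaning. If moreover $\Gamma_1\subset\bbr$, $\Gamma_2\subset i\bbr$ and $\psi^*(x,z)=\overline{\psi(\bar x,-\bar z)}$, then $\T_W$ is, up to a constant and a rotation of the variable, the time-band limiting operator $EE^*$ of the transform $E$ with kernel $\psi(x,iz)$.
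\item For two half-lines, the integral operator of \cite[Theorem A]{CGYZ} is $f\mapsto(\T_Wf)(-z)$. It reflects $R$ on $C_c^\infty(\Gamma_2)$ if and only if $R\in\A$.
\end{enumerate}

With $\bbn=\{0,1,\dots\}$, set
\[
\Lambda_\ell:=\big\{(a,b)\in\bbn^2:\ a\le\ell,\ \ b\ge q\lceil a/2\rceil,\ \ a\ge p\lceil b/2\rceil\big\},\qquad N(\ell):=|\Lambda_\ell| .
\]
Let $\kappa:=2$ if $pq\le3$ and $\kappa:=1$ if $pq\ge4$. For $pq\le4$, let $\ell_{p,q}(k)$ be the least $\ell$ with $N(\ell)\ge\kappa k+2$. In particular,
\begin{equation}\label{orders}
\ell_{1,1}(k)=\Big\lfloor\sqrt{\tfrac{8k+4}{3}}\Big\rfloor,\qquad
\ell_{2,2}(k)=\ell_{1,4}(k)=2k+2,\qquad \ell_{4,1}(k)=4k+4 .
\end{equation}
\medskip

\noindent
{\bf Theorem A.} {\em Let $W\in\CM_k$ and let $\Gamma_1,\Gamma_2$ be admissible contours with $p$ and $q$ finite endpoints.
\begin{enumerate}[\rm(i)]
\item The operator $\T_W$ commutes with a nonconstant differential operator if and only if $pq\le4$.
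\item If $pq\le4$, there is such an operator of order at most $\ell_{p,q}(k)$. It depends on the contours only through their endpoints.
\item This bound is optimal. For every choice of endpoints there is a dense Zariski open subset of $\CM_k$ on which no nonconstant commuting operator has smaller order.
\end{enumerate}}
\medskip

Theorem A of \cite{CGYZ} concerns $p=q=1$. It bounds the order by $h=\min(h(W),h(bW))$, where $h(W)=2\lceil(\deg W+\deg aW)/2\rceil$. For generic $W$ one has $h=2k$, whereas the true order is about $\sqrt{8k/3}$. Since $4k\le h^2$ by \cite[Theorem E(ii)]{CGYZ}, we have $\ell_{1,1}(k)\le h$ for every $W$ with $k\ge1$. The case $p=q=2$ says that every bispectral function of rank one has the prolate-spheroidal property on every admissible pair of finite intervals. No symmetry of $W$ or of the intervals is needed.

\subsection{The algebra of commuting operators}
Theorem A follows from a formula for the size of $\A$.
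\medskip

\noindent
{\bf Theorem B.} {\em In the setting of Theorem A, the algebra $\A$ depends only on $W$, $\rr$ and $\bt$, and for all $\ell\in\bbn$,
\[
\max\big(1,\ N(\ell)-\kappa k\big)\ \le\ \dim\A_\ell\ \le\ N(\ell).
\]
For fixed $\rr$ and $\bt$, there is a dense Zariski open subset of $\CM_k$ on which the first inequality is an equality for all $\ell$.}
\medskip

The study of algebras of this kind was begun in \cite{CGYZ2}, where an elliptic curve was found in an example of Airy type. The next result gives the general pattern in rank one.
\medskip

\noindent
{\bf Theorem C.} {\em Suppose that $pq=4$, and let $e=4$ if $p=4$ and $e=2$ otherwise. Then $\A$ is commutative. The orders of its elements are the nonnegative multiples of $e$, with at most $k$ exceptions. For generic $W$ the exceptions are $e,2e,\dots,ke$.}
\medskip

Thus the spectral curve of $\A$ has arithmetic genus at most $k$, and generically exactly $k$.

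\subsection{The Airy and Bessel families}\label{2.3}
Consider one of the two sets of data
\[
\begin{array}{llll}
\phi=\Ai(x+z), & L=\partial_x^2-x, & \vartheta=\partial_x, & \pi(x)=x;\\[2pt]
\phi=\sqrt{xz}\,\mathrm{K}_\nu(xz),\quad & L=\partial_x^2-(\nu^2-\frac14)x^{-2},\quad & \vartheta=x\partial_x,\quad & \pi(x)=x^2,
\end{array}
\]
where $\mathrm K_\nu$ is the modified Bessel function. The algebra $\mathcal B$ generated by $L,\vartheta,\pi$ has an antiautomorphism $D\mapsto D^\flat$ that exchanges $L$ and $\pi$, fixes $\vartheta$, and satisfies $D(x,\partial_x)\phi=D^\flat(z,\partial_z)\phi$. It commutes with the formal adjoint $\dag$, which we always take without complex conjugation.

A \emph{bispectral Darboux transformation} of $\phi$, see \cite{BHY,CY}, is given by $U,\wt U\in\mathcal B$ and nonzero polynomials $\mu,\wt\mu,\sigma,\wt\sigma$ such that $\mu\wt\mu$ and $\sigma\wt\sigma$ lie in $\bbc[\pi]$ and
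\begin{equation}\label{darboux}
\wt U(\mu\wt\mu)^{-1}U=(\sigma\wt\sigma)^\flat .
\end{equation}
The transformed function and its dual are
\[
\psi=\frac{U(x,\partial_x)\phi}{\mu(x)\sigma(z)},\qquad \psi^*=\frac{\wt U^\dag(x,\partial_x)\phi}{\wt\mu(x)\wt\sigma(z)}.
\]
In the self-adjoint case, treated in \cite{CY}, they are proportional.
\medskip

\noindent
{\bf Theorem D.} {\em Let $\psi$ be any bispectral Darboux transformation of $\phi$. Let $r,t$ be real numbers, positive in the Bessel case, such that $\mu\wt\mu$ has no zeros on $\Gamma_1=[r,\infty)$ and $\sigma\wt\sigma$ has none on $\Gamma_2=[t,\infty)$. Then the operator on $L^2(\Gamma_2)$ with kernel \eqref{kernel} commutes on $C_c^\infty(\Gamma_2)$ with a differential operator of positive order with rational coefficients.}
\medskip

We obtain no bound on the order in Theorem D, and we do not treat bispectral functions of rank greater than two.

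\subsection{Strategy of the proofs}
As in \cite{GY,CY,CGYZ}, commuting operators come from elements of the Fourier algebra whose bilinear concomitants vanish at the endpoints. We first show that there are no others. For generic $W$, we then realize the Fourier algebra as the kernel of a linear map from the Weyl algebra to the tangent space of $\CM_k$. This map is a version of the additional symmetries of the KP hierarchy \cite{OS}. It makes the estimate of \cite[Theorem E]{CGYZ} available in low orders, which gives existence for $pq\le3$.

For $pq=4$ the number of unknowns minus the number of conditions is at most $1-2k$, however large the order. The conditions are dependent, because conjugating an integral operator does not change the coefficients of its Fredholm determinant. The resulting identities are akin to the Virasoro constraints of Adler, Shiota and van Moerbeke \cite{ASvM}. We estimate their rank by shrinking the intervals. Optimality is proved by sending $W$ to infinity in $\CM_k$, which leads to an interpolation problem for polynomials in two variables.

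\section{Wilson's adelic Grassmannian and the commuting algebra}\label{sec:algebra}
\subsection{Coordinates and Fay identities}
Let $\CM_k^\circ$ be the dense open subset of $\CM_k$ on which $Z$ has distinct eigenvalues. There one can take
\[
Z=\diag(z_1,\dots,z_k),\quad X_{ii}=\alpha_i,\quad X_{ij}=\frac1{z_j-z_i}\ \ (i\ne j),\quad w=v^T=(1,\dots,1),
\]
and $(\alpha_i,z_i)$ are local coordinates \cite{W98}. The following forms of the Fay identities are standard. We include a proof to fix the signs.

\begin{lemma}\label{fay}
We have $\partial_xK_x(z,\xi)=\psi(x,z)\psi^*(x,\xi)$. For large $\xi$,
\begin{equation}\label{expansion}
K_x(z,\xi)=-e^{-x\xi}\sum_{j\ge0}\xi^{-j-1}L_j(x,\partial_x)\psi(x,z),
\end{equation}
where $L_j$ is monic of order $j$ and regular off $\spec X$. Moreover, for determinants of size $n$,
\begin{align}
\det K_x(\zeta_i,\xi_j)&=\det\Big(\frac{e^{x(\zeta_i-\xi_j)}}{\zeta_i-\xi_j}\Big)\frac{\det\big(x-X+\sum_i(Z-\zeta_i)^{-1}-\sum_j(Z-\xi_j)^{-1}\big)}{\det(x-X)},\label{fay1}\\
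\det\partial_x^{j-1}\psi(x,\zeta_i)&=\det\big(\zeta_i^{j-1}e^{x\zeta_i}\big)\,\frac{\det\big(x-X+\sum_i(Z-\zeta_i)^{-1}\big)}{\det(x-X)}.\label{fay2}
\end{align}
\end{lemma}
\begin{proof}
Put $A=(z-Z)^{-1}$, $B=(\xi-Z)^{-1}$ and $C=(x-X)^{-1}$. Then $CvwC=C^2+[C,Z]$ and $A[C,Z]B=(\xi-z)ACB-AC+CB$. Hence
\[
(1-wACv)(1+wCBv)=1+(z-\xi)\,wACBv-wAC^2Bv,
\]
which is the first claim. It says that $(\partial_x-\xi)(e^{x\xi}K_x)=\psi(x,z)(1+wCBv)$, and solving this equation in powers of $\xi^{-1}$ gives \eqref{expansion}.

For \eqref{fay1} we may assume that $W\in\CM_k^\circ$ and cancel the exponentials. Consider the block matrix
\[
\begin{pmatrix}\big((\zeta_i-\xi_j)^{-1}\big)_{ij}&\big((\zeta_i-z_b)^{-1}\big)_{ib}\\[2pt] \big((z_a-\xi_j)^{-1}\big)_{aj}&x-X\end{pmatrix}.
\]
The Schur complement of the lower right block is the matrix on the left of \eqref{fay1}. By Cauchy's determinant formula, taking the Schur complement of the upper left block changes an entry $1/(z-\xi)$ into $f(z)/(f(\xi)(z-\xi))$, where $f(z)=\prod_i(z-\zeta_i)/(z-\xi_i)$. As $\xi\to z$, the difference of these two expressions tends to $f'(z)/f(z)$. This complement is therefore $f(Z)\big(x-X+(f'/f)(Z)\big)f(Z)^{-1}$, which proves \eqref{fay1}. Finally, \eqref{fay2} follows from \eqref{expansion} and \eqref{fay1} by comparing the terms of lowest total degree in the $\xi_j^{-1}$.
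\end{proof}

\subsection{Bilinear concomitants}
The concomitant of a differential operator $R$ is the bilinear differential expression $\Con_R(f,g;z)$ with $\partial_z\Con_R(f,g;z)=(Rf)g-f(R^\dag g)$. It satisfies $\Con_{R^\dag}(g,f)=-\Con_R(f,g)$ and
\begin{equation}\label{product}
\Con_{AB}(f,g)=\Con_A(Bf,g)+\Con_B(f,A^\dag g).
\end{equation}
For a finite set $\bt$, let $\N(\bt)$ be the algebra of operators that are regular at the points of $\bt$ and whose concomitant vanishes there for all $f,g$. It is stable under $\dag$. If $u=z-t$, then $u\partial\in\N(t)$. So for every polynomial $h$,
\begin{equation}\label{homog}
\Con_{\partial^nh(u\partial)}(f,g;t)=\sum_{i+j=n-1}(-1)^jh(i)f^{(i)}(t)g^{(j)}(t).
\end{equation}
The sufficiency in the next lemma is essentially contained in \cite[\S5.4]{CGYZ}.

\begin{lemma}\label{concomitant}
Let $R=\sum_{a=0}^\ell\partial^{\lfloor a/2\rfloor}f_a(z)\,\partial^{\lceil a/2\rceil}$ be regular at $t$. Then $R\in\N(t)$ if and only if each $f_a$ vanishes at $t$ to order at least $\lceil a/2\rceil$. This amounts to $\gamma(\ell):=\sum_{a\le\ell}\lceil a/2\rceil$ linear conditions.
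\end{lemma}
\begin{proof}
By \eqref{product}, each term of the concomitant of the $a$-th summand contains a derivative of order less than $\lceil a/2\rceil$ of a multiple of $f_a$. So the condition is sufficient.

Conversely, let $R\in\N(t)$. Expand $R$ at $t$ into homogeneous components. Those of the form $u^nh(u\partial)$ with $n\ge0$ lie in $\N(t)$. The others are $\partial^nh_n(u\partial)$ with $n\ge1$ and $\deg h_n\le\ell-n$. By \eqref{homog}, $h_n$ vanishes at $0,\dots,n-1$, so $h_n=0$ for $n>\ell/2$. The monomial $u^b\partial^\ell$ belongs to the component with $n=\ell-b$. Hence $f_\ell$ vanishes to order at least $\ell/2$. Subtract the top summand and use induction.
\end{proof}

\subsection{The Fourier algebra}
We use formal pseudodifferential operators in $x$ with rational coefficients. Write $\psi=Me^{xz}$ with $M=1+O(\partial_x^{-1})$. The dual wave function is $\psi^*=(M^\dag)^{-1}e^{-xz}$. For $R=\sum f_a(z)\partial_z^a\in\bbc(z)[\partial_z]$, expand the $f_a$ at infinity and put $\widehat R=\sum x^af_a(\partial_x)$. Then $Re^{xz}=\widehat Re^{xz}$ and $R^\dag e^{-xz}=\widehat R^\dag e^{-xz}$. Let $R^\flat$ be the differential part of $M\widehat RM^{-1}$, so that
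\begin{equation}\label{flat}
R\psi-R^\flat\psi=e^{xz}\,O(z^{-1}).
\end{equation}
The operator $R^\flat$ is regular off $\spec X$. It depends only on the \emph{polynomial part} $R_+$ of $R$, obtained by replacing each $f_a$ by its polynomial part. If $\max_a\deg f_a=m\ge0$, then $R^\flat$ has order $m$, and its leading coefficient is a polynomial of degree at most $\ord R$.

The Fourier algebra $\F(W)$ consists of those $R$ for which $R\psi=S\psi$ for some $S\in\bbc(x)[\partial_x]$. Necessarily $S=R^\flat$. The definition is symmetric in $x$ and $z$, so $R\mapsto R^\flat$ is a bijection $\F(W)\to\F(bW)$ whose inverse is the same map for $bW$. In particular, every $R\in\F(W)$ is regular off $\spec Z$, and its leading coefficient is a polynomial of degree at most $\ord R^\flat$.

From now on a dot denotes the derivative along a tangent vector to $\CM_k$ at $W$, possibly the zero vector.

\begin{lemma}\label{dual}
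If $R\psi=S\psi+\dot\psi$ with $S\in\bbc(x)[\partial_x]$, then $R^\dag\psi^*=S^\dag\psi^*-\dot\psi^*$ and
\begin{equation}\label{RK}
(R_z-R^\dag_\xi)K_x(z,\xi)=\dot K_x(z,\xi)+\Con_S\big(\psi(\cdot,z),\psi^*(\cdot,\xi);x\big).
\end{equation}
\end{lemma}
\begin{proof}
The hypothesis reads $M\widehat R=SM+\dot M$. Hence $\widehat RM^{-1}=M^{-1}S-(M^{-1})\dot{}\,$. Take adjoints and apply them to $e^{-xz}$ to get the first claim. It follows that the two sides of \eqref{RK} have the same $x$-derivative. Both lie in $e^{x(z-\xi)}\bbc(x,z,\xi)$, where $\partial_x$ is injective.
\end{proof}

\subsection{All commuting operators}
\begin{proposition}\label{char}
Let $R\in\bbc(z)[\partial_z]$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $R\in\A$.
\item $R\in\N(\bt)$, and $R_zK_r=R_\xi^\dag K_r$ for all $r\in\rr$.
\item $R\in\F(W)\cap\N(\bt)$ and $R^\flat\in\N(\rr)$.
\end{enumerate}
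\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). For $R$ regular on $\Gamma_2$, integration by parts gives
\begin{equation}\label{green}
R\,\T_Wf-\T_WRf=\int_{\Gamma_2}(R_zK-R_\xi^\dag K)f\,d\xi-\sum_{t\in\bt}\pm\,\Con_R(f,K(z,\cdot);t).
\end{equation}
Taking $f$ supported away from $\bt$, we get $R_zK=R^\dag_\xi K$. Distinct exponentials are linearly independent over the rational functions, so the same holds for each $K_r$. Taking $f$ supported near one endpoint $t$, we then get $\Con_R(f,K(z,\cdot);t)=0$. The functions $\partial_\xi^jK(z,t)$ are linearly independent, because the coefficient of $e^{rz}$ in the $j$-th one has a pole of order exactly $j+1$ at $z=t$. Hence $R\in\N(t)$.

(ii)$\Rightarrow$(iii). Fix $r\in\rr$ and let $V$ be the span of the functions $\partial_x^j\psi(r,z)=e^{rz}(z^j+\cdots)$. No nonzero element of $V$ is $e^{rz}O(z^{-1})$. Inserting \eqref{expansion} into $R_zK_r=R_\xi^\dag K_r$ shows that $RV\subseteq V$. Thus all $x$-derivatives at $r$ of $F=R\psi-R^\flat\psi$ lie in $V$. If $F\neq0$, the first nonzero one is $e^{rz}O(z^{-1})$ by \eqref{flat}, a contradiction. So $R\in\F(W)$. Now \eqref{RK} gives $\Con_{R^\flat}(\psi(\cdot,z),\psi^*(\cdot,\xi);r)=0$. The products $\partial_x^i\psi(r,z)\,\partial_x^j\psi^*(r,\xi)$ are linearly independent, so $R^\flat\in\N(r)$.

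(iii)$\Rightarrow$(i). This follows from \eqref{RK} and \eqref{green}.
\end{proof}

We use (ii) or (iii) to define $\A$ for any nonempty finite sets $\rr$ and $\bt$ that avoid $\spec X$ and $\spec Z$ respectively. Put
\[
\omega(a):=2\lfloor a/p\rfloor+1-q\lceil a/2\rceil,\qquad\text{so that}\qquad N(\ell)=\sum_{a=0}^\ell\max(0,\omega(a)).
\]

\begin{corollary}\label{upper}
If $R\in\A_\ell$, then $\ord R^\flat\le2\lfloor\ell/p\rfloor$. Moreover $\dim\A_\ell/\A_{\ell-1}\le\max(0,\omega(\ell))$, where $\A_{-1}=0$. Hence $N(\ell)-\dim\A_\ell$ is nonnegative and nondecreasing in $\ell$.
\end{corollary}
\begin{proof}
Let $m=\ord R^\flat$. The leading coefficient of $R^\flat$ is a polynomial of degree at most $\ell$. By Lemma \ref{concomitant} it has at least $p\lceil m/2\rceil$ zeros, so $m\le2\lfloor\ell/p\rfloor$. The coefficient of $\partial_z^\ell$ in $R$ is then a polynomial of degree at most $2\lfloor\ell/p\rfloor$ that is divisible by $\prod_{t\in\bt}(z-t)^{\lceil\ell/2\rceil}$.
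\end{proof}

\section{The growth of Fourier algebras via tangent vectors to $\CM_k$}\label{sec:growth}
\subsection{From the Weyl algebra to the tangent space}
\begin{proposition}\label{lift}
Let $W\in\CM_k^\circ$. To each $H\in\bbc[z,\partial_z]$ one can assign linearly an operator $R_H$ with polynomial part $H$, and a tangent vector $\Phi(H)$ at $W$, such that
\begin{equation}\label{lifteq}
R_H\psi=H^\flat\psi+\dot\psi,
\end{equation}
where the dot is the derivative along $\Phi(H)$. If $\ord H\le\ell$, then $\det(z-Z)^\ell R_H$ has polynomial coefficients and order at most $\ell$. Moreover,
\[
\F(W)=\{R_H:\ \Phi(H)=0\}.
\]
\end{proposition}
\begin{proof}
Let $u=z-z_i$ and $\mathscr L_i=e^{\alpha_iu}(\bbc u^{-1}+u\bbc[[u]])$. A function $e^{xz}\big(c_0+\sum_jc_j/(z-z_j)\big)$ lies in every $\mathscr L_i$ if and only if the column $c=(c_1,\dots,c_k)^T$ satisfies
\begin{equation}\label{local}
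(x-X)c=-c_0v.
\end{equation}
In particular $\psi(x,\cdot)\in\mathscr L_i$. Differentiating this with respect to $W$, we obtain
\begin{equation}\label{variation}
\dot\psi+\dot z_i\,\partial_z\psi-\dot\alpha_i\,u\psi\in\mathscr L_i .
\end{equation}

Let $J=\{-1,1,2,3,\dots\}$. The number of $j\in J$ with $j+n\notin J$ is $0$ for $n=0$ and $n\ge2$, it is $1$ for $n=1$, it is $2$ for $n=-1$, and it is $-n$ for $n\le-2$. So for $(a,b)\in\bbn^2$ with $a+b\ne1$ we can fix a monic polynomial $e_{ab}$ of degree $a$ that vanishes at all $j\in J$ with $j+b-a\notin J$. Put also $e_{01}(s)=1$ and $e_{10}(s)=s$, and define
\begin{equation}\label{Eab}
E^i_{ab}:=e^{\alpha_iu}\,u^{b-a}e_{ab}(u\partial)\,e^{-\alpha_iu}=u^b(\partial-\alpha_i)^a+\sum_{j=1}^a\beta_{abj}\,u^{b-j}(\partial-\alpha_i)^{a-j}.
\end{equation}
The constants $\beta_{abj}$ do not depend on $W$. The operator $E^i_{ab}$ preserves $\mathscr L_i$ whenever $a+b\ne1$.

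Given $H$ of order at most $\ell$, there is a unique operator $R_H$ of order at most $\ell$, with polynomial part $H$ and poles only at the $z_i$, whose expansion at each $z_i$ has the form $\sum_{a\le\ell}\sum_{b\ge0}c^i_{ab}E^i_{ab}$. Indeed, \eqref{Eab} is triangular with respect to the order. For $a=\ell,\ell-1,\dots,0$ in turn, the data of order greater than $a$ determine the principal parts of the coefficient of $\partial^a$. This determines the coefficient itself, and then the $c^i_{ab}$. The poles of this coefficient have order at most $\ell-a$.

Define $\Phi(H)$ by $\dot\alpha_i=c^i_{01}$ and $\dot z_i=-c^i_{10}$. By \eqref{variation}, the function $R_H\psi-H^\flat\psi-\dot\psi$ lies in every $\mathscr L_i$. It has no other poles in $z$, and it is $e^{xz}O(z^{-1})$ by \eqref{flat}. It vanishes by \eqref{local} with $c_0=0$. This proves \eqref{lifteq}.

Finally, let $R\in\F(W)$ and $H=R_+$. Then $(R_H-R)\psi=\dot\psi$. As $x\to\infty$ the right side is $e^{xz}O(x^{-1})$, which forces $R=R_H$ and $\dot\psi=0$. All entries of the column $c=-(x-X)^{-1}v$ are nonzero for large $x$. The double poles of $\dot\psi$ therefore give $\dot z_i=0$, and the simple poles give $\dot c=0$. By \eqref{local}, $\dot Xc=0$, so $\dot\alpha_i=0$.
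\end{proof}

\subsection{The linear system}
Fix $\ell$ and put $m=2\lfloor\ell/p\rfloor$. Let $\mathscr W^{\ell,m}$ be the span of the $z^b\partial_z^a$ with $a\le\ell$ and $b\le m$. For $W\in\CM_k^\circ$, Propositions \ref{char} and \ref{lift} and Corollary \ref{upper} give
\begin{equation}\label{system}
\A_\ell\cong\big\{H\in\mathscr W^{\ell,m}:\ \Phi(H)=0,\ \ R_H\in\N(\bt),\ \ H^\flat\in\N(\rr)\big\}.
\end{equation}
These are $2k+q\gamma(\ell)+p\gamma(m)$ linear conditions. Counting in two ways the pairs $(a,b)\in\bbn^2$ with $p\lceil b/2\rceil\le a\le\ell$, we find
\begin{equation}\label{count}
\dim\mathscr W^{\ell,m}-q\gamma(\ell)-p\gamma(m)=\sum_{a=0}^\ell\omega(a).
\end{equation}

To pass to arbitrary $W$, let $\mathcal P$ be the variety of triples $(W,\rr,\bt)$, where $\rr$ and $\bt$ are ordered tuples of distinct points outside $\spec X$ and $\spec Z$ respectively. It is Zariski open in $\CM_k\times\bbc^{p+q}$, hence irreducible. Let $\mathcal P^\circ$ be its part over $\CM_k^\circ$.

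\begin{lemma}\label{semicont}
The function $\dim\A_\ell$ is Zariski upper semicontinuous on $\mathcal P^\circ$. If $\dim\A_\ell\ge n$ on a nonempty subset of $\mathcal P^\circ$ that is open in the classical topology, then $\dim\A_\ell\ge n$ on all of $\mathcal P$.
\end{lemma}
\begin{proof}
Impose condition (ii) of Proposition \ref{char} on the operators $\det(z-Z)^{-\ell}H$ with $H\in\mathscr W^{\ell,m+k\ell}$. After clearing exponentials and denominators, we get a homogeneous linear system for $H$ whose coefficients are regular functions on $\mathcal P$. The dimension of its solution space is Zariski upper semicontinuous. That space embeds in $\A_\ell$ at every point, and it is all of $\A_\ell$ on $\mathcal P^\circ$ by Proposition \ref{lift} and \eqref{system}. Both claims follow, since a nonempty classical open subset of $\mathcal P$ is Zariski dense.
\end{proof}

\begin{proposition}\label{subcritical}
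If $pq\le3$, then $\dim\A_\ell\ge N(\ell)-2k$ for all $W\in\CM_k$.
\end{proposition}
\begin{proof}
For $a\in\bbn$ we have $3\lceil a/2\rceil\le2a+1$ and $\lceil a/2\rceil\le2\lfloor a/3\rfloor+1$. So $\omega(a)\ge0$, and the sum in \eqref{count} equals $N(\ell)$. Apply \eqref{system} and Lemma \ref{semicont}.
\end{proof}

\section{Trace identities and commuting pairs}\label{sec:proofs}
\subsection{Existence for $pq=4$}
If $(p,q)$ is $(2,2)$ or $(1,4)$, then $\omega(a)=(-1)^a$. For $\ell=2d$ the sum in \eqref{count} is therefore $1$, while $N(2d)=d+1$. We now make up the difference.

\begin{proposition}\label{critical}
If $pq=4$, then $\dim\A_\ell\ge N(\ell)-k$ for all $W\in\CM_k$.
\end{proposition}
\begin{proof}
By Proposition \ref{char} and Corollary \ref{upper}, the map $R\mapsto R^\flat$ embeds the space $\A_{2d}$ for $bW$ and $(p,q)=(1,4)$ into the space $\A_{4d}$ for $W$ and $(p,q)=(4,1)$, with the two sets of endpoints exchanged. In the latter case $N(\ell)=\lfloor\ell/4\rfloor+1$. So it is enough to prove that
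\[
\dim\A_{2d}\ge d+1-k
\]
in the cases $(2,2)$ and $(1,4)$. By Lemma \ref{semicont} we may restrict to a classical open subset of $\mathcal P^\circ$.

\smallskip
\noindent\emph{Step 1: a relaxed system.} Let $I=[s-\epsilon_1,s+\epsilon_1]$ and $J=[t-\epsilon_2,t+\epsilon_2]$ be segments with small complex $\epsilon_1,\epsilon_2\ne0$. In the case $(2,2)$, take $\rr=\partial I$ and $\bt=\partial J$, and put
\[
r=s,\qquad G(y,z)=\psi(y,z),\qquad G^*(y,z)=\psi^*(y,z),\qquad Y=(Z-t)^{-1}.
\]
In the case $(1,4)$, take $\rr=\{r\}$ and $\bt=\partial I\cup\partial J$ with $s\ne t$, and put
\[
G(y,z)=K_r(z,y),\qquad G^*(y,z)=K_r(y,z),\qquad Y=(Z-t)^{-1}-(Z-s)^{-1}.
\]
The points $r,s,t$ are chosen away from the relevant spectra. Then $G$ and $G^*$ are holomorphic near $I\times J$, and $r-X$ and $Y$ are invertible.

Let $\theta=(z-t)\partial_z+\frac12$, so that $\theta^\dag=-\theta$. Let $\mathcal O$ be the $d$-dimensional space of odd polynomials of degree less than $2d$. Define $\mathcal U$ as the space of pairs $(H,P)\in\mathscr W^{2d,m}\times\mathcal O$ such that
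\[
H^\flat\in\N(\rr),\qquad R_H-P(\theta)\in\N(\partial J),\qquad R_H\in\N(\bt\setminus\partial J).
\]
By \eqref{count}, $\dim\mathcal U\ge d+1$. By \eqref{system}, $\A_{2d}$ is isomorphic to the kernel of
\begin{equation}\label{map}
\mathcal U\longrightarrow\mathcal O\oplus T_W\CM_k,\qquad(H,P)\mapsto(P,\Phi(H)).
\end{equation}
It remains to show that the image of \eqref{map} has dimension at most $k$.

\smallskip
\noindent\emph{Step 2: the identities.} Let $(H,P)\in\mathcal U$ and $R=R_H$. Let $S$ be $H^\flat$ in the case $(2,2)$ and $R^\dag$ in the case $(1,4)$, acting in the variable $y$. In both cases $S\in\N(\partial I)$, and \eqref{lifteq} and Lemma \ref{dual} give
\[
\dot G=(R_z-S_y)G,\qquad\dot G^*=-(R_z^\dag-S^\dag_y)G^*.
\]
For $n\ge1$ consider the $n\times n$ determinants $\Psi_n=\det G(y_i,\zeta_j)$ and $\Psi_n^*=\det G^*(y_i,\zeta_j)$. By the Leibniz rule,
\[
\dot\Psi_n=\Big(\sum_jR_{\zeta_j}-\sum_iS_{y_i}\Big)\Psi_n,\qquad
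\dot\Psi^*_n=-\Big(\sum_jR^\dag_{\zeta_j}-\sum_iS^\dag_{y_i}\Big)\Psi^*_n.
\]
Integrate $\dot\Psi_n\Psi_n^*+\Psi_n\dot\Psi_n^*$ over $I^n\times J^n$. The terms with $S$ cancel, because $S\in\N(\partial I)$. Likewise $R$ may be replaced by $P(\theta)$. With $P_n=\sum_jP(\theta_{\zeta_j})$, we obtain
\begin{equation}\label{trace}
\int_{I^n\times J^n}\Big(\dot\Psi_n\Psi_n^*+\Psi_n\dot\Psi_n^*-(P_n\Psi_n)\Psi_n^*-\Psi_n(P_n\Psi_n^*)\Big)\,dy\,d\zeta=0 .
\end{equation}
The left side is a linear functional on $\mathcal O\oplus T_W\CM_k$, and we have shown that it annihilates the image of \eqref{map}.

\smallskip
\noindent\emph{Step 3: shrinking the segments.} By antisymmetry, $\Psi_n=\Delta(y)\Delta(\zeta)g_n$ and $\Psi^*_n=\Delta(y)\Delta(\zeta)g^*_n$, where $\Delta$ is the Vandermonde determinant and $g_n,g_n^*$ are holomorphic. We evaluate $g_ng_n^*$ at $y_i=s$, $\zeta_j=t$. In the case $(1,4)$ we use \eqref{fay1}, and in the case $(2,2)$ we use \eqref{fay2} for $W$ and $aW$. Up to a nonzero factor independent of $W$, the value is
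\[
\frac{\det(r-X+nY)\det(r-X-nY)}{\det(r-X)^2}=\Pi(n^2),
\]
where $\Pi(\lambda):=\det(1-\lambda B^2)$ and $B:=(r-X)^{-1}Y$.

Substitute $y_i=s+\epsilon_1y_i'$ and $\zeta_j=t+\epsilon_2\zeta_j'$ in \eqref{trace}, and divide by $(\epsilon_1\epsilon_2)^{n^2}$. The operator $\theta$ is invariant under this scaling. So the resulting functional $\lambda_n$ is holomorphic in $W,r,s,t,\epsilon_1,\epsilon_2$, also at $\epsilon_1=\epsilon_2=0$. We have $P_n\Delta=\sum_{j=0}^{n-1}P(j+\frac12)\Delta$ and $\int_{[-1,1]^n}\Delta^2>0$. Hence at $\epsilon_1=\epsilon_2=0$ the functional $\lambda_n$ is a nonzero multiple of
\begin{equation}\label{limit}
\dot\Pi(n^2)-2\,\Pi(n^2)\sum_{j=0}^{n-1}P\big(j+\tfrac12\big).
\end{equation}

\smallskip
\noindent\emph{Step 4: the rank.} The expression \eqref{limit} is a polynomial in $n$. Since $B$ is invertible, $\Pi(n^2)$ has degree exactly $2k$, while $\dot\Pi(n^2)$ has degree at most $2k$. If $P\ne0$, the sum has positive degree. So \eqref{limit} vanishes for all $n\ge1$ if and only if $P=0$ and $\dot\Pi=0$.

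Fix $Z$ and vary the $\alpha_i$. The diagonal of $B^{-1}=Y^{-1}(r-X)$ varies freely and its other entries stay fixed. The coefficients of its characteristic polynomial are algebraically independent, because their top degree parts are, up to sign, the elementary symmetric functions of the diagonal entries. Hence the $k$ nonconstant coefficients of $\Pi$ are algebraically independent too, and $W\mapsto\Pi$ has rank $k$ at some point $W$.

At that point and at $\epsilon_1=\epsilon_2=0$, the common kernel of the $\lambda_n$ has dimension $2k-k=k$. Finitely many $\lambda_n$ suffice to cut it out, so the common kernel has dimension at most $k$ for all nearby values of the parameters. Those with $\epsilon_1\epsilon_2\ne0$ fill a nonempty classical open subset of $\mathcal P^\circ$, on which the image of \eqref{map} has dimension at most $k$.
\end{proof}

\subsection{Optimality}
Let $V_\ell\subset\bbc[x,z]$ be the span of the monomials $x^az^b$ with $(a,b)\in\Lambda_\ell$.

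\begin{lemma}\label{classical}
Fix $\rr$, $\bt$, $\ell$ and $k$ points $(\alpha_i,z_i)\in(\bbc^*)^2$ with distinct $z_i$. Let $W_\epsilon\in\CM_k^\circ$ have coordinates $(\alpha_i/\epsilon,z_i/\epsilon)$. For small $\epsilon\ne0$, the algebra of $W_\epsilon$ satisfies
\[
\dim\A_\ell\le\dim\{h\in V_\ell:\ dh(\alpha_i,z_i)=0\ \text{for all }i\}.
\]
\end{lemma}
\begin{proof}
Take $\epsilon x$ and $\epsilon z$ as new variables, call them $x$ and $z$ again, and put $\hbar=\epsilon^2$. The endpoints become $\epsilon\rr$ and $\epsilon\bt$, and
\[
\psi=e^{xz/\hbar}\big(1-\hbar\,w(z-Z)^{-1}(x-X_\hbar)^{-1}v\big),\qquad Z=\diag(z_i),\quad X_\hbar=\diag(\alpha_i)+O(\hbar).
\]
Expand all operators in powers of $\hbar\partial$, so that composition is commutative modulo $\hbar$. Then $M=1+O(\hbar)$, and \eqref{Eab} gives
\[
\epsilon^{a+b}E^i_{ab}=(z-z_i)^b(\hbar\partial_z-\alpha_i)^a+O(\hbar).
\]
To a polynomial $h=\sum h_{ab}x^az^b$, with $a\le\ell$ and $b\le m$, attach $H=\sum h_{ab}z^b(\hbar\partial_z)^a$. The constructions of $R_H$ and $H^\flat$ yield
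\[
R_H=H+O(\hbar),\qquad H^\flat=\sum h_{ab}x^a(\hbar\partial_x)^b+O(\hbar),
\]
with coefficients holomorphic in $(z,\epsilon)$, respectively $(x,\epsilon)$, near the origin. They also show that $\epsilon^{-1}c^i_{10}$ and $\epsilon^{-1}c^i_{01}$ tend to the two partial derivatives of $h$ at $(\alpha_i,z_i)$.

By Lemma \ref{concomitant}, $R_H\in\N(\epsilon\bt)$ means that for each $a$ the coefficient $\hbar^{-a}f_a$ has remainder zero modulo $\prod_{t\in\bt}(z-\epsilon t)^{\lceil a/2\rceil}$. This remainder is holomorphic in $\epsilon$. At $\epsilon=0$ the condition becomes $h_{ab}=0$ for $b<q\lceil a/2\rceil$. In the same way, $H^\flat\in\N(\epsilon\rr)$ becomes $h_{ab}=0$ for $a<p\lceil b/2\rceil$. So the system \eqref{system} extends holomorphically to $\epsilon=0$, where its solution space is the one in the statement. The dimension of the solution space is upper semicontinuous.
\end{proof}

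The next proof uses a toric degeneration of a kind that is standard in interpolation problems; see for instance \cite{Dr}.

\begin{lemma}\label{interp}
Let $pq\le4$. For $k$ generic points of $(\bbc^*)^2$, the polynomials in $V_\ell$ that are critical at all of them form a space of dimension $\max(1,N(\ell)-\kappa k)$.
\end{lemma}
\begin{proof}
If $pq=4$, then $V_\ell$ consists of the polynomials $F(g)$ with $\deg F<N(\ell)$, where $g$ is one of the monomials $x^2z^2$, $x^2z^4$, $x^4z^2$. The conditions say that $F'$ vanishes at $k$ distinct numbers, and the claim follows.

Let $pq\le3$. Each point imposes at most two conditions, so we need only the upper bound. Discard the constants, and list $\Lambda_\ell\setminus\{0\}$ in decreasing lexicographic order. For a nonempty sublist $\Lambda$, let $V(\Lambda)$ be the span of its monomials. Let $\beta$ be its first element, and $\beta'$ its first element not proportional to $\beta$. At the point $(\delta^{-n},\delta^{-1})$, with $n$ large and fixed, the condition $dh=0$ reads
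\[
\sum h_{ab}\,\delta^{-na-b}\,(a,b)=0\quad\text{in }\bbc^2.
\]
Apply two independent linear forms on $\bbc^2$, one of which kills $\beta$. We see that as $\delta\to0$ the solution space tends to $V(\Lambda\setminus\{\beta,\beta'\})$. If $\Lambda=\{\beta\}$, it is zero. By semicontinuity and induction on $k$, it is enough to check that, when this removal is repeated, $\beta'$ exists as long as two elements remain.

Column $a$ of $\Lambda_\ell$ consists of the $(a,b)$ with $q\lceil a/2\rceil\le b\le2\lfloor a/p\rfloor$. Two neighbors in the list can be proportional only if they are the bottom of one column and the top of the next nonempty column to its left.

If $p=1$, every top has slope $2$. A bottom has slope $2$ only for $(q,a)=(2,1)$, which ends the list, and for $(q,a)=(3,3)$. In the latter case the list ends with $(3,6),(2,4),(2,3)$.

If $q=1$, the bottom of an odd column is a primitive vector, so it is not proportional to any later element. The bottom of an even column has slope $1/2$, and all elements of odd columns have larger slope. The only empty odd column with $a>1$ occurs for $p=3$ and $a=5$. In that case the list ends with $(6,3),(4,2),(3,2)$.

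So proportional neighbors occur only as the first two of the last three elements, and the last element is then not proportional to them. Hence $\beta'$ always exists.
\end{proof}

\subsection{Proofs of Theorems A--C}
\begin{proof}[Proof of Theorem B]
By Proposition \ref{char}, $\A$ depends only on $W,\rr,\bt$. The upper bound is Corollary \ref{upper}. If $pq>4$, the inequalities $b\ge qa/2$ and $a\ge pb/2$ force $a=b=0$. Then $N(\ell)=1$ and $\A=\bbc$.

Let $pq\le4$. The lower bound follows from Propositions \ref{subcritical} and \ref{critical}. For fixed $\rr,\bt,\ell$, it is attained at some $W\in\CM_k^\circ$ by Lemmas \ref{classical} and \ref{interp}. By Lemma \ref{semicont} it is attained on a dense Zariski open set. Choose $\ell_0$ with $N(\ell_0)>\kappa k$ and intersect these open sets for $\ell\le\ell_0$. On the intersection, $N(\ell)-\dim\A_\ell$ equals $\kappa k$ at $\ell_0$. It is nondecreasing and at most $\kappa k$, so it equals $\kappa k$ for all $\ell\ge\ell_0$.
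\end{proof}

\begin{proof}[Proof of Theorem A]
A nonconstant commuting operator of order at most $\ell$ exists if and only if $\dim\A_\ell\ge2$. The function $N$ is identically $1$ for $pq>4$ and is unbounded for $pq\le4$. All three parts now follow from Theorem B.

For $p=q=1$ we have $N(\ell)=(\ell+1)^2-\lfloor(\ell+1)^2/4\rfloor=\lceil3(\ell+1)^2/4\rceil$. This is at least $2k+2$ exactly when $(\ell+1)^2>(8k+4)/3$. For $pq=4$ we have $N(\ell)=\lfloor\ell/e\rfloor+1$, with $e$ as in Theorem C. This gives \eqref{orders}.
\end{proof}

\begin{remark}
For fixed $W$, the system in Lemma \ref{semicont} can be solved over the field of rational functions of the endpoints. So, as in \cite{CGYZ}, the commuting operator can be chosen to depend rationally on them.
\end{remark}

\begin{proof}[Proof of Theorem C]
By Corollary \ref{upper}, $\A_\ell/\A_{\ell-1}$ has dimension at most one, and it is zero unless $e$ divides $\ell$. The claims about orders then follow from Theorem B.

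Suppose that some $A\in\A$, of order $n$, is not central. For $B\in\A$ with $[A,B]\ne0$, the integer $\ord B-\ord[A,B]$ is greater than $-n$. Choose $B$ for which it is smallest, and let $n'=\ord B$. Since $\A_0=\bbc$, both $n$ and $n'$ are positive. For a suitable scalar $c$, the operator $B'=B^n-cA^{n'}$ has order less than $nn'$. But $[A,B']=\sum_{i=0}^{n-1}B^i[A,B]B^{n-1-i}$ has order exactly $(n-1)n'+\ord[A,B]$. This contradicts the choice of $B$.
\end{proof}

\subsection{Proof of Theorem D}
We return to the notation of \S\ref{2.3}. The functions $\psi,\psi^*$ and all their derivatives decay exponentially in $x+z$ on $\Gamma_1\times\Gamma_2$. This justifies the integrations by parts and the differentiations under the integral sign below.

\smallskip
\noindent\emph{Step 1: a supply of operators.} This step follows \cite{CY}. Applying $\flat$ to \eqref{darboux} in the skew field of fractions of $\mathcal B$ gives $\wt U^\flat(\sigma\wt\sigma)^{-1}U^\flat=(\mu\wt\mu)^\flat$, as in \cite{BHY}. Thus the setting is symmetric in $x$ and $z$. For $D\in\mathcal B$ consider the pairs $(S,R)$ given by
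\[
\mathrm{(I)}\ \ \big(\wt\mu D\mu,\ \ \sigma^{-1}U^\flat D^\flat\wt U^\flat\wt\sigma^{-1}\big),\qquad
\mathrm{(II)}\ \ \big(\mu^{-1}UD\wt U\wt\mu^{-1},\ \ \wt\sigma D^\flat\sigma\big),
\]
where $S$ acts in $x$ and $R$ in $z$. They satisfy
\begin{equation}\label{pairs}
S\psi=R\psi,\qquad S^\dag\psi^*=R^\dag\psi^*.
\end{equation}
For (II) this follows from $\wt U\wt\mu^{-1}\psi=\wt\sigma\phi$ and $U^\dag\mu^{-1}\psi^*=\sigma\phi$, which are consequences of \eqref{darboux} and its adjoint. For (I) it follows by symmetry.

Let $2e=\ord(U\wt U)$, $2e'=\ord(U^\flat\wt U^\flat)$ and $d\ge\max(e,e')$. As $D$ runs over the monomials $\pi^aL^b$ and $\pi^a\vartheta L^b$, the pair $(i,j)=(\ord D,\ord D^\flat)$ runs once over all pairs in $\bbn^2$ of equal parity. Take (I) for $i\le2d$ and $j\le2d-2e'$, and take (II) for $i\le2d-2e$ and $j<2e'$. The resulting operators $R$ are linearly independent. Indeed, the $D^\flat$ are independent, a nontrivial combination of type (I) has order at least $2e'$, and one of type (II) has smaller order. We obtain a space $\mathcal V_d$ of pairs of operators of order at most $2d$ that satisfy \eqref{pairs}, with
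\[
\dim\mathcal V_d=2d^2+2d+1-2ee'.
\]

\smallskip
\noindent\emph{Step 2: the powers of the integral operator are independent.} The operator in question is $\T=EE'$, where $E$ and $E'$ are the Hilbert--Schmidt operators
\[
Eg=\int_{\Gamma_1}\psi(x,\cdot)g(x)\,dx,\qquad E'f=\int_{\Gamma_2}\psi^*(\cdot,\xi)f(\xi)\,d\xi .
\]
Suppose that $Eg=0$. Applying the operator $R$ of (I) with $D=\pi^j$, we get $\int\pi(x)^j\mu\wt\mu\,\psi(x,z)g(x)\,dx=0$ for all $j$. So all moments of the exponentially decaying function $\mu\wt\mu\,\psi(\cdot,z)g$ vanish; in the Bessel case we first extend it to an even function. Hence this function is zero. Since $\psi(\cdot,z)$ is analytic and nonzero, $g=0$. In the same way (II) shows that $E'$ is injective.

A linear relation among the powers of $\T$ could therefore be divided by the lowest power in it, and the identity operator would be compact. So the kernels $K^{(n)}(z,\xi)$ of the $\T^n$, $n\ge1$, are linearly independent. They are analytic on $\Gamma_2\times\Gamma_2$.

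\smallskip
\noindent\emph{Step 3: the identities.} For a function $F(z,\xi)$, define $\Con_R(F;t)$ by letting the two slots of the concomitant act on the two variables. Then
\[
\int_{\Gamma_2}\big[(R_z-R_\xi^\dag)F\big](z,z)\,dz=-\Con_R(F;t).
\]
Let $\wt K^{(n)}$ be the iterates on $\Gamma_1$ of the kernel $\wt K(x,y)=\int_{\Gamma_2}\psi(x,z)\psi^*(y,z)\,dz$. For $(S,R)\in\mathcal V_d$ we claim that
\begin{equation}\label{trace2}
\Con_R(K^{(n)};t)=\Con_S(\wt K^{(n)};r),\qquad n\ge1.
\end{equation}
Consider the integral of $\prod_{i\in\bbz/n}\psi(x_i,\zeta_i)\psi^*(x_i,\zeta_{i+1})$ over $\Gamma_1^n\times\Gamma_2^n$. Let $A$ be its value when one factor $\psi$ is replaced by $R\psi=S\psi$. Let $A^*$ be its value when one factor $\psi^*$ is replaced by $R^\dag\psi^*=S^\dag\psi^*$. By cyclic symmetry the choice of the factor does not matter, and both sides of \eqref{trace2} equal $A^*-A$.

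\smallskip
\noindent\emph{Step 4: the count.} By \eqref{homog}, if $\Con_R(F;t)=0$ for all operators $R$, then all Taylor coefficients of $F$ at $(t,t)$ vanish. So by Step 2, the functionals $R\mapsto\Con_R(K^{(n)};t)$ with $1\le n\le2ee'+1$ are linearly independent on the operators of order at most $2d$, once $d$ is large.

Send $(S,R)\in\mathcal V_d$ to its pair of concomitants at $r$ and $t$. By Lemma \ref{concomitant} the target has dimension $2\gamma(2d)=2d^2+2d$. By \eqref{trace2} the image has codimension at least $2ee'+1$. Hence the kernel has dimension at least $2$, and it contains a pair with $R$ nonconstant.

For this pair, \eqref{pairs} and $S\in\N(r)$ give $R_zK=R_\xi^\dag K$. Together with $R\in\N(t)$, this gives $R\T=\T R$ on $C_c^\infty(\Gamma_2)$. If $R$ had order zero, then $(R(z)-R(\xi))K(z,\xi)=0$ would force it to be constant. So $R$ has positive order. \qed

\section{Examples}\label{sec:examples}
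\subsection{The exponential function}
Let $k=0$. For $(p,q)=(2,2)$, Theorem B says that $\A$ is the polynomial algebra in one operator of order two. For symmetric intervals this is the prolate-spheroidal operator. For $(p,q)=(1,4)$ and $r=0$ the kernel is $\pm1/(z-\xi)$, and the generator is the operator that Katsevich \cite{Kat} found for the truncated Hilbert transform. Bandpass kernels on an interval have $p\ge4$ and $q=2$. By Theorem A they commute with no nonconstant operator with rational coefficients, whatever its order. For earlier work on such kernels see \cite{Mor,Gr}.

\subsection{Two half-lines}
The optimal order is $1$ for $k=0$, it is $2$ for $k=1,2$, it is $3$ for $k=3,4,5$, and it is $4$ for $k=6,7,8$. The KdV tau function $x^3-3t_3$ has $k=3$. So the bound predicts the order three that was found by computation in \cite[\S6.3]{CGYZ}. For a generic point of $\CM_{100}$ the least order is $16$, while the bound of \cite{CGYZ} is $200$.

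\subsection{The first stratum on two arbitrary intervals}
Let $\psi=e^{xz}(1-1/(xz))$. Up to translations this is the general point of $\CM_1$. Let the endpoints of $\Gamma_1$ and $\Gamma_2$ be the roots of
\[
\rho(x)=x^2+\rho_1x+\rho_0\qquad\text{and}\qquad\tau(z)=z^2+\tau_1z+\tau_0 .
\]
With $\{A,B\}=AB+BA$, put
\begin{align*}
Q&=\partial_z\tau\partial_z+\frac{\rho_1}2\{\tau,\partial_z\}+\rho_0\tau-\frac{\tau_1}z-\frac{2\tau_0}{z^2},\\
R&=(Q-\rho_0\tau_0)^2-\rho_1\tau_0\Big(\Big\{\frac{\tau}{z^2},\partial_z\Big\}+\frac{2\rho_1\tau}{z^2}\Big)+\frac{2\rho_0\tau_0\tau_1}{z}.
\end{align*}
Let $Q'$ and $R'$ be obtained from these by exchanging $(z,\tau)$ with $(x,\rho)$. A direct calculation gives
\[
(Q-Q')\psi=e^{xz}\Big(\frac{\rho_1\tau_0}{xz^2}-\frac{\tau_1\rho_0}{x^2z}\Big),\qquad R\psi=R'\psi .
\]
By Lemma \ref{concomitant}, $Q,R\in\N(\bt)$ and $Q',R'\in\N(\rr)$. If both intervals are symmetric about the origin, then $Q$ itself commutes with $\T_W$; it is an operator of the Bessel type found by Slepian \cite{S}. Otherwise $Q$ moves $W$ along a nonzero tangent vector, as in \eqref{lifteq}. In all cases $R$ commutes with $\T_W$, and its order is $2k+2=4$.

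\end{document}
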